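# Pre-Trends and Private Foresight: Sharp Difference-in-Differences Bounds from Rational Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust difference-in-differences methods assume that post-treatment violations of parallel trends are comparable to pre-treatment ones, and leave the constant of comparison to the researcher. This paper derives such a restriction, together with its constant, from a model of selection. Units choose treatment according to their expected untreated outcomes and may hold any private information about the future, up to perfect foresight. With Gaussian shocks, the vector of selection biases must lie in a circular cone. This yields closed-form sharp bounds on the average treatment effect on the treated, and an exact threshold at which pre-trends begin to bound the bias. For a random walk with $K$ pre-treatment changes and a one-period planning horizon, the sharp relative magnitudes constant is $2K/(K-1)$. We also characterize the identified set for every shock distribution. For random walks with any increment law that has at least three support points, parallel pre-trends guarantee parallel trends if and only if the pre-treatment window is longer than the horizon. An extension covers staggered adoption by optimal stopping.

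**Keywords:** Difference-in-differences; pre-trends; selection bias; private information; partial identification; convex order

## 1. Introduction

Difference-in-differences (DID) identifies the average treatment effect on the treated (ATT) if the two groups would have followed parallel trends (PT) without treatment. PT cannot be checked after treatment, so researchers inspect pre-trends, and a recent literature turns this practice into bounds. Building on Manski and Pepper (2018), Rambachan and Roth (2023) require that no post-treatment violation exceed $\bar M$ times the largest pre-treatment violation. Ban, Kédagni, Chen, and Denteh (2026) observe that $\bar M$ is hard to choose. They assume instead *bias set stability*: the post-treatment selection bias lies in the convex hull of the earlier ones. They acknowledge that their bounds fail when pre-trends are parallel and PT does not hold. Both approaches take as given that pre-trends are informative.

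Foresight is the hard case for this premise. A worker may enroll in training because she expects her earnings to fall, and a shock that has not yet occurred cannot appear in pre-treatment data. Ghanem, Sant'Anna, and Wüthrich (2022) show that PT holds for all selection rules only if untreated outcomes are constant up to common shifts. They isolate the bias due to selection on post-treatment unobservables and propose to benchmark it. To our knowledge, no existing result bounds this bias by pre-trends when the units' information is unrestricted.

This paper provides such a bound. A unit that selects on its expected future outcome must also respond to the part of that outcome that its past predicts. Selection on the future therefore leaves a trace before treatment. Private information can weaken this trace, and we determine exactly how far.

We make four contributions. First, for Gaussian shocks with any serial correlation, we show that the selection biases lie in a circular cone and that no smaller closed cone contains them (Proposition 3.1). This gives closed-form sharp bounds on the ATT (Proposition 3.2). Pre-trends bound the bias if and only if pre-treatment changes explain more payoff variance than the unit's history leaves unexplained.

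Second, we derive the relative magnitudes restriction and its sharp constant for random walks (Corollary 3.1). With $K$ pre-treatment changes and arbitrary discounting over at most $H$ future periods, a finite constant exists if and only if $K>H$. It tends to $1+\sqrt H$ as $K$ grows. In this model neither $\bar M=1$ nor bias set stability is valid.

Third, we remove normality. We characterize the identified set for any shock distribution (Proposition 4.1). For random walks we obtain an exact condition under which parallel pre-trends imply PT, a distribution-free cube-root bound, and a universal limiting constant of 2 (Proposition 4.2).

Fourth, we treat staggered adoption when the adoption date solves an optimal stopping problem with an arbitrary flow of information (Proposition 6.1).

Selection on forgone outcomes goes back to Ashenfelter and Card (1985) and Heckman and Robb (1985). Chabé-Ferret (2015) studies the bias of DID under particular information sets, and Marx, Tamer, and Tang (2024) ask which dynamic choice models are compatible with PT. Fenaroli (2026) gives an autoregressive example, with selection on one past outcome, that satisfies a relative magnitudes restriction. Wang, Sant'Anna, Chernozhukov, and Cinelli (2026) index the bias by the strength of omitted confounders. De Chaisemartin (2026) uses the distribution of past differential trends for inference.

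The idea of specifying only a minimum of information comes from Bergemann and Morris (2016), Syrgkanis, Tamer, and Ziani (2017), and Dickstein and Morales (2018). Mourifié, Henry, and Méango (2020) bound Roy models with imperfect foresight. Our extremal examples use recommendation signals as in Kamenica and Gentzkow (2011).

Section 2 sets up the model. Sections 3 and 4 give the bounds with and without normality. Section 5 discusses inference, Section 6 staggered adoption, and Section 7 magnitudes. Section 8 concludes. Proofs are in the appendix.

## 2. Setting

### 2.1 The baseline model

We observe $Y_t=Y_t(1)D+Y_t(0)(1-D)$ for $t=-K,\dots,T$, with $p=\mathbb P(D=1)\in(0,1)$. Period 0 is the last period before the program can affect behavior, so $Y_t(1)=Y_t(0)$ for $t\le0$. If the program is announced in advance, period 0 precedes the announcement, and the bounds below apply to anticipation effects as well.

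Write $SB_t=\mathbb E[Y_t(0)\mid D=1]-\mathbb E[Y_t(0)\mid D=0]$ for the selection bias, and let $\delta_t=SB_t-SB_0$. The pre-trend vector $\delta=(\delta_{-K},\dots,\delta_{-1})'$ is identified. For $h\ge1$, let $ATT_h=\mathbb E[Y_h(1)-Y_h(0)\mid D=1]$. The DID estimand with baseline period 0 is
$$\theta_h^{DID}=ATT_h+\delta_h .$$

**Assumption 2.1 (Untreated outcomes).** $Y_t(0)=\lambda_t+\alpha(U)+\kappa(U)X_t$. The shock vector $X=(X_t)_{t=-K}^T$ has mean zero and is independent of the unobserved type $U$. The level $\alpha(U)$ and the volatility $\kappa(U)>0$ are integrable.

The type has arbitrary dimension, and selection may depend on it in any way.

### 2.2 Selection

The part of the gain from treatment that depends on shocks is proportional to a known index $V=\sum_t v_tX_t$. For example, $V=-X_1$ if training requires giving up period-1 earnings. Let $X_{\le0}$ be the unit's history and $\mu=\mathbb E[V\mid X_{\le0}]$ the forecast based on it.

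**Definition 2.1 (Bayesian selection).** There are a threshold $C=C(U)\in[-\infty,\infty]$ and an information set $\mathcal I$ containing $(U,X_{\le0},D)$ such that $D=1$ when $\mathbb E[V\mid\mathcal I]>C$ and $D=0$ when $\mathbb E[V\mid\mathcal I]<C$.

The threshold absorbs type-specific costs and program gains. The information set may contain any signals about future shocks.

Our bounds need less than this. For a mean-zero random variable $W$ and $q\in[0,1]$, define the generalized Lorenz curve
$$L_W(q)=\max\{\mathbb E[dW]:0\le d\le1,\ \mathbb E d=q\}=\inf_c\{\mathbb E(W-c)_++cq\}.\tag{2.1}$$
The maximum is attained by selecting the top fraction $q$ of $W$, randomizing at ties. For $0<q<1$, the infimum is attained exactly at those $c$ with $\mathbb P(W>c)\le q\le\mathbb P(W\ge c)$. By Jensen's inequality, taking a conditional expectation of $W$ weakly lowers $L_W$.

**Assumption 2.2 (Informed selection).** With $q(U)=\mathbb P(D=1\mid U)$,
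$$\mathbb E[DV\mid U]\ge L_\mu(q(U))\quad\text{almost surely.}$$

Within each type, selection targets $V$ at least as well as a ranking by history that treats the same share. This also covers an administrator with a fixed number of slots, and units who make mistakes but still outperform that ranking.

For a mean-zero function $W$ of $X$, define
$$b(W)=\frac{\mathbb E[\kappa(U)DW]}{p(1-p)} .$$
This is the treated–control gap in $\kappa(U)W$, so $\delta_t=b(X_t-X_0)$.

**Lemma 2.1.** *Let Assumption 2.1 hold.*

*(i) Bayesian selection satisfies Assumption 2.2.*

*(ii) Under Assumption 2.2, every mean-zero function $W$ of $X$ satisfies*
$$p(1-p)\{b(W)-b(V)\}\le\mathbb E\big[\kappa(U)\,(L_W-L_\mu)(q(U))\big].\tag{2.2}$$

In particular, $b(W)\le b(V)$ whenever $W$ is less dispersed than $\mu$ in the convex order. Crucially, $W$ may load on future shocks more heavily than $V$ does.

Throughout, the *identified set* for $ATT_h$ is the set of values compatible with the assumptions, the law of $X$, the share $p$, and the event-study coefficients $(\delta,\theta_h^{DID})$. Adding a constant treatment effect matches any $\theta_h^{DID}$. Hence this set is $\theta_h^{DID}$ minus the set of attainable $\delta_h$.

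## 3. Allowing for private foresight

In this section $X$ is Gaussian. Because $\kappa(U)$ is unrestricted, outcome shocks can still have heavy tails in the population. We first describe all possible selection biases and then solve for the ATT.

Let $\mathcal L$ be the linear span of the $X_t$, with covariance as the inner product. We identify $b$ with the element of $\mathcal L$ for which $b(W)=\operatorname{Cov}(b,W)$ on $\mathcal L$. Put $s^2=\operatorname{Var}(\mu)$ and $\sigma^2=\operatorname{Var}(V-\mu)$.

**Proposition 3.1.** *Let $X$ be Gaussian. Under Assumptions 2.1 and 2.2,*
$$b(V)\ge s\,\|b\|.\tag{3.1}$$
*Conversely, for each $p\in(0,1)$, every $b$ satisfying (3.1) arises under these assumptions. Every $b$ satisfying it strictly arises under Bayesian selection.*

The proof is in Appendix A.2. Inequality (3.1) says that the angle between $b$ and $V$ is at most the angle between $\mu$ and $V$. Perfect foresight puts $b$ on the axis $V$. Selection on history alone puts $b$ on the boundary, along $\mu$. The worst case for DID lies on the opposite side of the cone.

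Let $Z=(X_t-X_0)_{t<0}$ have nonsingular covariance matrix $\Omega$, and let $G=X_h-X_0$. Consider the regressions
$$V=\beta'Z+V_\perp,\qquad G=\pi'Z+G_\perp .$$
The shock process determines
$$\omega^2=\operatorname{Var}(G_\perp),\qquad\gamma=\operatorname{Cov}(G_\perp,V_\perp),\qquad\Lambda=\operatorname{Var}(\beta'Z)-\sigma^2 .$$
The pre-trends enter through $a=\beta'\delta$ and $r=(\delta'\Omega^{-1}\delta)^{1/2}$.

**Proposition 3.2.** *Let $X$ be Gaussian with $\sigma,\omega>0$, and let Assumptions 2.1 and 2.2 hold.*

*(i) Suppose $\Lambda>0$. The model is compatible with $\delta$ if and only if $a\ge r\sqrt\Lambda$. The identified set for $ATT_h$ is then the closed interval with endpoints*
$$\theta_h^{DID}-\pi'\delta-\frac{a\gamma}{\Lambda}\ \pm\ \sqrt{\Big(\frac{a^2}{\Lambda}-r^2\Big)\Big(\omega^2+\frac{\gamma^2}{\Lambda}\Big)} .\tag{3.2}$$
*Every interior point is attained by Bayesian selection.*

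*(ii) If $\Lambda<0$, the identified set is unbounded for every $\delta$, including $\delta=0$. If $\Lambda=0$, it is unbounded whenever $a>0$. Both statements remain true under Bayesian selection.*

*Consequently, a restriction $|\delta_h|\le M\max_{t<0}|\delta_t|$ holds for some finite $M$, uniformly over thresholds and information, if and only if $\Lambda>0$.*

Appendix A.3 contains the proof. When $\Lambda>0$, parallel pre-trends imply PT, whatever the units know. The condition $a\ge r\sqrt\Lambda$ restricts the shape of the pre-trends and is testable.

**Remark 3.1.** If $\mu$ is a linear function of $Z$, then $\Lambda>0$ means $R^2\equiv s^2/\operatorname{Var}(V)>1/2$. The same calculation applies in a cross-section, with observed covariates in place of the history. Take $Z=\mu$ and $G=V-\mu$. For $1/2<R^2<1$, the bounds become
$$0\le\frac{b(V-\mu)}{\sigma^2}\le\frac{2R^2}{2R^2-1}\cdot\frac{b(\mu)}{s^2}.$$
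This is a sharp bound on selection on unobservables relative to selection on observables. Altonji, Elder, and Taber (2005) and Oster (2019) restrict that ratio by assumption.

We now specialize to a *random walk*: $X_t=\sum_{j=-K+1}^t\xi_j$, with i.i.d. increments and the initial level absorbed in $\alpha(U)$. Here PT would hold without foresight, so foresight is the only source of bias. Let $B=SB_0-SB_{-K}$ be the total pre-trend. Results for the payoff $-V$ follow by changing the sign of the outcome.

**Corollary 3.1.** *Let $X$ be a Gaussian random walk, and let Assumptions 2.1 and 2.2 hold.*

*(i) If $V=X_h$ and $K>h$, then*
$$0\le\delta_h\le\frac{2h}{K-h}B .$$
*These bounds are sharp when the pre-trend is linear.*

*(ii) Let $V=X_0+\sum_{j=1}^Hw_j\xi_j$, where $1\le H\le T$ and the weights $w_j\in[0,1]$ are unknown and may depend on $U$. If $K>H$, then for every $t\ge1$,*
$$|\delta_t-\delta_{t-1}|\le M^*\frac{B}{K}\le M^*\max_{j\le0}|\delta_j-\delta_{j-1}|,\qquad M^*=\frac{K}{K-H}\left(1+\sqrt{\frac{H(K-H+1)}{K}}\right).$$
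*No smaller constant is valid, even under Bayesian selection. If $K\le H$, no finite constant is valid.*

See Appendix A.4. Part (ii) covers every weighted average of $X_0,\dots,X_H$, and hence arbitrary heterogeneity in discounting. Its outer inequality is exactly the relative magnitudes restriction of Rambachan and Roth (2023), with $\bar M=M^*$.

## 4. Relaxing normality

### 4.1 Arbitrary shock distributions

Let $X$ have any integrable law, and set $\kappa\equiv1$. For $W\in\mathcal L$, define
$$\psi_W(q)=\inf_{\ell\ge0}\{L_{W+\ell V}(q)-\ell L_\mu(q)\}.$$
Let $\bar\psi_W$ be its least concave majorant on $[0,1]$, and put
$$\bar\delta(W)=\inf_{\pi\in\mathbb R^K}\left\{\pi'\delta+\frac{\bar\psi_{W-\pi'Z}(p)}{p(1-p)}\right\}.$$

**Proposition 4.1.** *Under Assumptions 2.1 and 2.2 with $\kappa\equiv1$, the identified set for $ATT_h$ is*
$$\big[\theta_h^{DID}-\bar\delta(G),\ \theta_h^{DID}+\bar\delta(-G)\big].$$
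*It is empty exactly when $\bar\delta(G)=-\infty$.*

The proof, in Appendix A.5, shows that comparisons of Lorenz curves exhaust the content of the model.

### 4.2 Random walks

For random walks, much can be said without knowing the law $F$ of the increments. We again allow any $\kappa(U)$.

**Proposition 4.2.** *Let $X$ be a random walk, let $V=X_h$, and let Assumptions 2.1 and 2.2 hold. Then $\delta_h\ge0$, and the following hold.*

*(i) Suppose $F$ has at least three support points. If $K>h$, then $B\ge0$, and $B=0$ implies $\delta_t=0$ for every $t$. If $K\le h$, some selection rule satisfying the assumptions has $\delta=0$ and $\delta_h>0$.*

*(ii) If $K\ge3h$ and $\tau^2=\operatorname{Var}(Y_0-Y_{-h})<\infty$, then*
$$\delta_h\le\left(\frac{\tau^2B}{p^2(1-p)^2}\right)^{1/3}.$$
*For $h=1$ and fixed $K$, no larger exponent of $B$ is valid for all $F$ as $B\to0$, even under Bayesian selection.*

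*(iii) Suppose $F$ has finite variance and is not supported on an arithmetic progression. There are numbers $\Delta_K$, depending only on $(F,h,K)$, with $\sqrt K\Delta_K\to0$ and*
$$\delta_h\le\frac{2h}{K}B+\frac{\mathbb E\kappa(U)}{p(1-p)}\Delta_K .$$
*The constant 2 cannot be lowered for any such $F$: for each $\vartheta\in(1,2)$, there are selection rules with $\delta_h/(hB/K)\to\vartheta$ and $\liminf\sqrt K\delta_h>0$. For $h=1$ and a suitable Pareto law, these rules can be taken to be Bayesian.*

Appendix A.6 gives the proof. Part (i) says exactly when the usual pre-trend check is justified in this model. Part (ii) gives a bound at fixed $K$ whose inputs are all identified. Part (iii) shows that the limit 2 in Corollary 3.1 is not an artifact of normality.

## 5. Estimation and Inference

Under Corollary 3.1(i), $ATT_h$ lies between $g_1=\theta_h^{DID}$ and $g_2=\theta_h^{DID}-2hB/(K-h)$. Both are linear in the event-study coefficients. Given asymptotically normal estimates with consistent standard errors, one can use the union interval of Ban et al. (2026):
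$$\Big[\min_j\{\widehat g_j-z_{1-\alpha/2}\,\mathrm{se}_j\},\ \max_j\{\widehat g_j+z_{1-\alpha/2}\,\mathrm{se}_j\}\Big].$$
Each endpoint errs with probability at most $\alpha/2+o(1)$. Under Corollary 3.1(ii), the confidence sets of Rambachan and Roth (2023) apply with $\bar M=M^*$.

The general bounds (3.2) require the covariance of $X$ up to scale. A time-homogeneous covariance model can be fitted to the pre-treatment panel, in which no one is treated. An upper bound on $\sigma^2$ suffices, since (3.1) remains true when $s$ is lowered. Taking the union of the identified sets over a joint confidence region for the covariance parameters and the event-study coefficients preserves that region's coverage.

## 6. Extension to Staggered Adoption

Let $X$ be a random walk, and let $D_t$ indicate adoption by period $t$, so that $D_1\le\dots\le D_T$. Outcomes equal $Y_t(0)$ before adoption. Each type chooses its adoption date to maximize
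$$\mathbb E\Big[\sum_{t=1}^Tw_tD_tX_t-\Gamma(\text{adoption date},U)\ \Big|\ U\Big],\tag{6.1}$$
where the weights $w_t>0$ are common. Never adopting counts as a date. The cost $\Gamma$ is arbitrary and may equal $+\infty$ at some, but not all, dates. The adoption date is a stopping time of any filtration that contains $(U,X_{\le0})$ at the first decision.

Let $p_t=\mathbb P(D_t=1)$. For the comparison of $D_t=1$ with $D_t=0$, denote the period-$t$ DID estimand, the ATT, and the total pre-trend by $\theta_t$, $ATT_t$, and $B_t$. Use weights $\bar w_t\propto w_tp_t(1-p_t)$, omitting periods with zero weight.

**Proposition 6.1.** *Let Assumption 2.1 hold, let adoption maximize (6.1), and suppose $K>T$.*

*(i) If the increments are Gaussian, then*
$$0\le\sum_t\bar w_t(\theta_t-ATT_t)\le\frac{2T}{K-T}\sum_t\bar w_tB_t ,$$
*and the constant cannot be lowered.*

*(ii) If $F$ has at least three support points and $\sum_t\bar w_tB_t=0$, then the adoption date is a function of $U$. PT then holds for every cohort in every period.*

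The proof is in Appendix A.7. It does not require solving the stopping problem.

## 7. Numerical illustration

Table 1 reports the constant of Corollary 3.1(ii).

**Table 1. The sharp relative magnitudes constant $M^*$**

| Horizon | $K=5$ | $K=10$ | $K=20$ | $K\to\infty$ |
|---|---|---|---|---|
| $H=1$ | 2.50 | 2.22 | 2.11 | 2.00 |
| $H=2$ | 3.77 | 2.93 | 2.64 | 2.41 |
| $H=4$ | 11.32 | 4.46 | 3.55 | 3.00 |

Suppose that the outcome gap rises by one unit in each of ten pre-treatment periods and that $\theta_1^{DID}=5$. Bias set stability gives $ATT_1\in[5,15]$. The choice $\bar M=1$ gives $[4,6]$. For a Gaussian random walk with $V=X_1$, the identified set is $[2.78,5]$. It meets the first interval in a single point and is not contained in the second. Extrapolating the linear trend gives 4, the value under perfect foresight. Partial foresight can therefore produce more than twice as much bias, relative to the pre-trend, as perfect foresight.

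## 8. Conclusion

When units select on expected untreated outcomes, pre-trends can bound the bias of DID without any upper limit on what the units know. The bounding constant is determined by the outcome process, the planning horizon, and the length of the panel.

The results have limits. Thresholds may vary with the type but not with the shocks, and the direction of selection must be common across types. Type-specific trends are excluded. Sharpness is relative to the event-study coefficients and the treated share, so other features of the microdata could narrow the bounds. Under staggered adoption, we bound a weighted average effect rather than each cohort's effect.

## Appendix A. Proofs

Throughout, $\phi$ and $\Phi$ are the standard normal density and distribution function.

### A.1 A proof of Lemma 2.1

(i) If $C$ is infinite, then $q(U)\in\{0,1\}$ and both sides of Assumption 2.2 vanish. Otherwise, Jensen's inequality and (2.1) give
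$$\mathbb E[DV\mid U]=\mathbb E[(\mathbb E[V\mid\mathcal I]-C)_+\mid U]+Cq(U)\ge\mathbb E[(\mu-C)_+\mid U]+Cq(U)\ge L_\mu(q(U)).$$

(ii) Since $X$ is independent of $U$, (2.1) gives $\mathbb E[DW\mid U]\le L_W(q(U))$. Subtract Assumption 2.2, multiply by $\kappa(U)$, and take expectations. ∎

### A.2 A proof of Proposition 3.1

**Validity of the bounds.** The case $b=0$ is trivial. Otherwise, $W=s\,b/\|b\|$ has the same law as $\mu$. Hence (2.2) gives $s\|b\|=b(W)\le b(V)$.

**Sharpness of the bounds.** For a selection rule $D$ of a single type, let $m\in\mathcal L$ represent the functional $W\mapsto\mathbb E[DW]$.

*Step 1: Mixing types.* Suppose $b=\sum_{j=1}^Jc_jm_j$, where $c_j>0$ and each $m_j$ comes from an admissible rule. Give type $j$ probability $\eta c_jp(1-p)$, with $\eta>0$ so small that these probabilities sum to less than $\min(p,1-p)$. Divide the remaining mass between types with $C=-\infty$ and $C=+\infty$, so that the treated share is $p$. These two types contribute nothing to $b$. Setting $\kappa\equiv1/\eta$ produces $b$. The empty sum produces $b=0$.

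*Step 2: Informed selection.* Let $b\ne0$ satisfy (3.1). Regarding $b$ as a random variable, take $D=\mathbf 1\{b>0\}$. Then $m=\phi(0)\,b/\|b\|$, and
$$\mathbb E[DV]=\phi(0)\,b(V)/\|b\|\ge s\phi(0)=L_\mu(1/2).$$
So Assumption 2.2 holds, and Step 1 applies.

*Step 3: Bayesian selection.* In an orthonormal basis of $\mathcal L$, write $V=v'e$ and $\mu=u'e$, where $e$ is standard normal and $|u|=s$. A vector satisfying (3.1) strictly has a positive multiple $x$ with $v'x>1>s|x|$. Let $\mathcal B_c$ be the unit ball centered at $cx$. Take $c>0$ so large that $V>c$ whenever $e\in\mathcal B_c$, and set
$$D=\mathbf 1\{\mu>c\ \text{ or }\ e\in\mathcal B_c\},\qquad C=c,\qquad\mathcal I=\sigma(X_{\le0},D).$$

This rule is Bayesian. On $\{\mu>c\}$, $D=1$ reveals nothing, so $\mathbb E[V\mid\mathcal I]=\mu>c$. On $\{\mu\le c\}$, $D=1$ implies $V>c$, and therefore
$$\mathbb E[(V-c)(1-D)\mid X_{\le0}]=\mu-c-\mathbb E[(V-c)D\mid X_{\le0}]\le0 .$$

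Now let $c\to\infty$. The probability $P_c=\mathbb P(e\in\mathcal B_c)$ is at least a constant times $\exp\{-(c|x|+1)^2/2\}$. In contrast, $\mathbb E[|e|\mathbf 1\{\mu>c\}]$ is at most a constant times $\exp\{-c^2/(2s^2)\}$, and is zero if $s=0$. Since $s|x|<1$, this term is $o(P_c)$. Also $|\mathbb E[e\mathbf 1\{e\in\mathcal B_c\}]-cxP_c|\le P_c$. It follows that
$$\mathbb E[De]/(cP_c)\to x .$$

Thus the convex cone generated by Bayesian rules has a closure containing the open set $\{b:b(V)>s\|b\|\}$. A convex set in finite dimensions contains the interior of its closure. Each such $b$ is therefore a finite positive combination of Bayesian rules, and Step 1 applies. ∎

### A.3 A proof of Proposition 3.2

Let $\nu^2=\operatorname{Var}(V_\perp)$. Since $Z$ is a function of the history, $\nu\ge\sigma$. Since $\operatorname{Var}(V)=s^2+\sigma^2=\operatorname{Var}(\beta'Z)+\nu^2$, we have $\Lambda=s^2-\nu^2$.

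The elements $b$ with $b(Z)=\delta$ are $b=b_0+n$, where $b_0=\delta'\Omega^{-1}Z$ and $n$ is orthogonal to $Z$. For them, $\delta_h=\pi'\delta+\langle n,G_\perp\rangle$, and (3.1) reads
$$a+\langle n,V_\perp\rangle\ge s\sqrt{r^2+\|n\|^2}.\tag{A.1}$$
By Proposition 3.1, solving (A.1) establishes both validity and sharpness.

**Case $\Lambda>0$.** Here $s>\nu$, so (A.1) implies $a\ge(s-\nu)\|n\|\ge0$. Given $a\ge0$, (A.1) is equivalent to its square. Indeed, a negative left side would require $n\ne0$ and would have absolute value at most $\nu\|n\|<s\|n\|$.

On the orthogonal complement of $Z$, define $Qn=s^2n-\langle n,V_\perp\rangle V_\perp$. This operator is positive definite, with
$$QV_\perp=\Lambda V_\perp,\qquad Q^{-1}n=s^{-2}\{n+\langle n,V_\perp\rangle V_\perp/\Lambda\}.$$
With $n_0=aV_\perp/\Lambda$, completing the square turns the squared inequality into
$$\langle n-n_0,Q(n-n_0)\rangle\le s^2(a^2/\Lambda-r^2).$$
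Hence (A.1) has a solution exactly when $a\ge r\sqrt\Lambda$.

On this ellipsoid, $\langle n,G_\perp\rangle$ ranges over an interval with center $a\gamma/\Lambda$ and squared half-length
$$s^2(a^2/\Lambda-r^2)\langle G_\perp,Q^{-1}G_\perp\rangle=(a^2/\Lambda-r^2)(\omega^2+\gamma^2/\Lambda).$$
This proves (3.2). Interior points of the interval come from interior points of the ellipsoid, where (3.1) is strict. The range calculation holds for any $G\in\mathcal L$ and does not use $\sigma,\omega>0$.

**Case $\Lambda\le0$.** Take $n=yG_\perp+tV_\perp$. Then $b(V)=a+y\gamma+t\nu^2$, and
$$b(V)^2-s^2\|b\|^2=-\Lambda\nu^2t^2+2t(\nu^2a-\Lambda y\gamma)+\text{terms free of }t .$$
Suppose $\Lambda<0$, or $\Lambda=0$ and $a>0$. For each $y$, (3.1) then holds strictly for all large $t$. The bias $\delta_h=\pi'\delta+y\omega^2+t\gamma$ is unbounded over these pairs: let $t\to\infty$ if $\gamma\ne0$, and let $y\to\infty$ if $\gamma=0$.

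Finally, when $\Lambda=0$ we have $\operatorname{Var}(\beta'Z)=\sigma^2>0$, so some $\delta$ has $a>0$. When $\Lambda>0$, the bounds on $\delta_h$ are at most a constant times $\max_{t<0}|\delta_t|$. This proves the last statement. ∎

### A.4 A proof of Corollary 3.1

Normalize $\operatorname{Var}(\xi_j)=1$. The vector $Z$ spans the $K$ pre-treatment increments. Thus $\mu=\beta'Z=X_0$, $a=B$, $\Lambda=K-\sigma^2$, and $\pi=0$. By the Cauchy–Schwarz inequality,
$$r^2=\sum_{j\le0}b(\xi_j)^2\ge B^2/K,$$
with equality for a linear pre-trend. Hence $a^2/\Lambda-r^2\le B^2\sigma^2/(K\Lambda)$.

(i) Here $\sigma^2=\omega^2=\gamma=h$. The interval for $\delta_h$ has center $hB/(K-h)$. Its half-length is at most the same number, with equality for a linear pre-trend.

(ii) Given $U$, the functional $b_U(W)=\mathbb E[DW\mid U]$ satisfies (3.1) for that type's payoff. Apply Appendix A.3 with $G=\xi_t$, so that $\omega^2=1$, $0\le\gamma\le1$, and $\sigma^2=\sum_jw_j^2\le H$. This gives $b_U(X_0)\ge0$ and
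$$|b_U(\xi_t)|\le b_U(X_0)\left\{\frac\gamma\Lambda+\sqrt{\frac{\sigma^2}{K\Lambda}\Big(1+\frac{\gamma^2}\Lambda\Big)}\right\}.$$
The expression in braces increases in $\gamma$ and $\sigma^2$. It equals $M^*/K$ at $\gamma=1$ and $\sigma^2=H$. Multiplying by $\kappa(U)$ and taking expectations proves the bound.

For sharpness, take $w_j\equiv1$, $t=1$, and a linear pre-trend with $B>0$. If $K>H$, Proposition 3.2(i) shows that Bayesian selection approaches the bound. If $K\le H$, then $\Lambda\le0$ and Proposition 3.2(ii) applies. ∎

### A.5 A proof of Proposition 4.1

The set of pairs $(\mathbb Ed,\mathbb E[dX])$, over functions $d$ of $X$ with values in $[0,1]$, is the lift zonoid of $X$. It is compact and convex (Koshevoy and Mosler, 1998). Let $\mathcal A$ be its subset on which $\mathbb E[dV]\ge L_\mu(\mathbb Ed)$. Because $L_\mu$ is continuous, $\mathcal A$ is compact.

Assumption 2.2 says that $(q(U),\mathbb E[DX\mid U])\in\mathcal A$. Hence $(p,\mathbb E[DX])$ lies in the convex hull of $\mathcal A$. Conversely, each point of that hull is attained with finitely many types, by setting $\mathbb P(D=1\mid X,U)$ equal to the corresponding $d$.

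The slice of $\mathcal A$ at share $q$ is convex. It is nonempty because one can select the top fraction $q$ of $\mu$. The minimax theorem applies to a bi-affine function when one of its two convex domains is compact. It shows that the maximum of $\mathbb E[dW]$ on this slice is
$$\inf_{\ell\ge0}\ \max_{\mathbb Ed=q}\{\mathbb E[d(W+\ell V)]-\ell L_\mu(q)\}=\psi_W(q).$$
Mixing shares with mean $p$ shows that the maximum over the slice of the convex hull at $p$ is $\bar\psi_W(p)$.

This last slice is compact and convex. Impose $\mathbb E[DZ]=p(1-p)\delta$ with multiplier $\pi$, and apply the minimax theorem again. The largest attainable $b(G)$ is $\bar\delta(G)$, which equals $-\infty$ exactly when the constraint is infeasible. The smallest is $-\bar\delta(-G)$. Convexity gives all intermediate values. ∎

### A.6 A proof of Proposition 4.2

Write $S=X_0$ and $\varepsilon=X_h-X_0$, so that $\mu=S$, $B=b(S)$, and $\delta_h=b(\varepsilon)$. Assumption 2.2 and (2.1) give
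$$0\le\mathbb E[D\varepsilon\mid U]\le L_\varepsilon(q(U)),\qquad\mathbb E[DS\mid U]\ge(L_S-L_\varepsilon)(q(U)).\tag{A.2}$$
In particular, $\delta_h\ge0$.

For a mean-zero variable $R$, define $k_R(x)=\mathbb E(R-x)_+-(-x)_+$. This equals $\mathbb E(R-x)_+$ for $x\ge0$ and $\mathbb E(x-R)_+$ for $x\le0$. So $k_R$ is nonnegative, is unimodal at zero, and integrates to $\operatorname{Var}(R)/2$. It is positive strictly between the endpoints of the support of $R$.

**Part (i).** If $K\le h$, treat the top fraction $p$ of $\varepsilon$. Then $\mathbb E[DV]=L_\varepsilon(p)\ge L_S(p)$, so Assumption 2.2 holds. This rule has $\delta=0$ and $\delta_h>0$.

Now let $K>h$. We claim that
$$L_S(q)>L_\varepsilon(q)\quad\text{for all }0<q<1.\tag{A.3}$$
Write $S=\varepsilon'+R$, where $\varepsilon'$ sums $h$ increments and $R$ sums the rest. Let $c$ attain the infimum in (2.1) for $S$. Then
$$L_S(q)-L_\varepsilon(q)\ge\mathbb E(S-c)_+-\mathbb E(\varepsilon'-c)_+=\mathbb E\,k_R(c-\varepsilon')\ge0 .$$

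Suppose equality holds throughout. Then $c$ also attains the infimum for $\varepsilon'$, so $\{\varepsilon'\le c\}$ and $\{\varepsilon'\ge c\}$ both have positive probability. Let $\underline\xi<0<\bar\xi$ be the endpoints of the support of $F$. Since $k_R>0$ on $(\underline\xi,\bar\xi)$, the interval $J=(c-\bar\xi,c-\underline\xi)$ has zero probability under $\varepsilon'$.

If either endpoint is infinite, $J$ contains $(-\infty,c]$ or $[c,\infty)$, a contradiction. Otherwise, $J$ has length $\bar\xi-\underline\xi$ and contains $c\in[h\underline\xi,h\bar\xi]$. The support of $\varepsilon'$ contains the points $h\underline\xi+j(\bar\xi-\underline\xi)$ for $j=0,\dots,h$. Because $F$ has a third support point, it also contains a point strictly between each consecutive pair. So the open interval $J$ meets this support, again a contradiction.

By (A.2) and (A.3), $B\ge0$, and $B=0$ forces $q(U)\in\{0,1\}$ almost surely. Then $D$ is a function of $U$, and every $\delta_t$ vanishes.

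**Part (ii).** Fix $0<q<1$. The sum $S$ contains three independent copies $\varepsilon_i$ of $\varepsilon$. Let $A_i$ indicate the top fraction $q$ of $\varepsilon_i$, with independent tie-breaking. Then
$$\mathbb E[\varepsilon_i\mid A_i]=\frac{L_\varepsilon(q)(A_i-q)}{q(1-q)} .$$
Conditioning on the $A_i$ gives
$$L_S(q)\ge\frac{L_\varepsilon(q)\,L_{N-3q}(q)}{q(1-q)},\qquad N\sim\text{Binomial}(3,q).$$

For $q\le1/2$, we have $\mathbb P(N\ge2)\le q\le\mathbb P(N\ge1)$. Therefore
$$L_{N-3q}(q)=\mathbb E(N-1)_++q-3q^2=q(1-q)(1+q).$$
The identity $L_W(q)=L_{-W}(1-q)$ handles $q>1/2$. In both cases, $L_S(q)-L_\varepsilon(q)\ge q(1-q)L_\varepsilon(q)$.

The Cauchy–Schwarz inequality gives $L_\varepsilon(q)^2\le q(1-q)\operatorname{Var}(\varepsilon)$. Combining these facts with (A.2) yields
$$\mathbb E[D\varepsilon\mid U]^3\le\operatorname{Var}(\varepsilon)\,\mathbb E[DS\mid U].$$
Multiply by $\kappa(U)^3$, take cube roots, and apply Hölder's inequality. Since $\tau^2=\mathbb E[\kappa(U)^2]\operatorname{Var}(\varepsilon)$, this gives $\{p(1-p)\delta_h\}^3\le\tau^2p(1-p)B$.

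For the exponent, take $h=1$, $\kappa\equiv1$, and $\xi_j=(I_j-\eta)/\sqrt{\eta(1-\eta)}$ with $I_j\sim\text{Bernoulli}(\eta)$. Let $N_0=\sum_{j\le0}I_j$, and treat if $I_1=1$ or $N_0\ge2$. This is a perfect-foresight threshold rule, with indifference when $N_0+I_1=1$. As $\eta\to0$,
$$\mathbb E[D\xi_1]\sim\eta^{1/2},\qquad0\le\mathbb E[DS]\le\frac{\mathbb E[N_0\mathbf 1\{N_0\ge2\}]}{\sqrt{\eta(1-\eta)}}=O(\eta^{3/2}).$$
Give this type a fixed small probability, and use types with $C=\pm\infty$ to hold $p$ fixed. Then $\tau=1$, $\delta_1$ is of order $\eta^{1/2}$, and $B=O(\eta^{3/2})$.

**Part (iii): validity.** Normalize the increment variance to one, so that $s=\sqrt K$. Stone's (1965) local limit theorem states that, for each fixed $\ell>0$,
$$\sup_x\big|s\,\mathbb P(x<S\le x+\ell)-\ell\phi(x/s)\big|\to0 .$$
In particular, $s\,\mathbb P(S\in J)\le\text{const}\cdot(1+|J|)$ for all intervals $J$ and all $K$. Let $f\ge0$ be bounded, integrable, and unimodal at zero. Bracket $f$ by step functions on a compact set, and use the last bound for its monotone tails. This gives
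$$\sup_y\Big|s\,\mathbb Ef(y-S)-\phi(y/s)\int f\Big|\to0 .\tag{A.4}$$
The central limit theorem and uniform integrability of $S/s$ give
$$\sup_y\big|\mathbb E[(S/s)\mathbf 1\{S/s>y\}]-\phi(y)\big|\to0 .\tag{A.5}$$

Set $\rho=1-2h/K$ and $W=\rho S+2\varepsilon$, so that $W-V=\varepsilon-(2h/K)S$. By (2.2) and (2.1), the claimed inequality holds with
$$\Delta_K=\sup_c\{\mathbb E(W-c)_+-\mathbb E(S-c)_+\}\ge0 .$$
For $K>2h$, the expression in braces equals
$$\mathbb E\,k_{2\varepsilon}(c-\rho S)-\int_\rho^1\mathbb E[S\mathbf 1\{uS>c\}]\,du .$$

Fix $\rho_0\in(0,1)$. For large $K$, unimodality gives $k_{2\varepsilon}(c-\rho S)\le k_{2\varepsilon}(\rho_0(c/\rho-S))$. Also $\int k_{2\varepsilon}=2h$. By (A.4), $s$ times the first term is at most $(2h/\rho_0)\phi(c/s)+o(1)$. By (A.5), $s$ times the integral equals $2h\phi(c/s)+o(1)$. Both remainders are uniform in $c$, because $\sup_y|\phi(y/u)-\phi(y)|\to0$ as $u\to1$. Letting $\rho_0\uparrow1$ proves $\sqrt K\Delta_K\to0$.

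**Part (iii): sharpness.** Consider a single type with $\kappa=1$ and $D=\mathbf 1\{S+\vartheta\varepsilon+d>0\}$, where $d$ is a constant. The treated share tends to $1/2$. The local limit theorem and dominated convergence give
$$s\,\mathbb E[D\varepsilon]=\mathbb E\big[\varepsilon\,s\{\mathbb P(S>-\vartheta\varepsilon-d\mid\varepsilon)-\mathbb P(S>-d)\}\big]\to\vartheta h\phi(0).$$
Since $D-\mathbf 1\{S>0\}\to0$ in probability, we also have $\mathbb E[DS]/s\to\phi(0)$. These two limits give the asserted behavior of $\delta_h$ and $B$.

It remains to verify the selection assumption. With $d=0$,
$$\mathbb E[DV]-\mathbb ES_+=\mathbb E\,k_{\vartheta\varepsilon}(-S)-(\vartheta-1)\mathbb E[D\varepsilon].$$
By (A.4), $s$ times this quantity tends to $h\phi(0)\vartheta(1-\vartheta/2)>0$. Since $\mathbb ES_+\ge L_S(q)$ for every $q$, Assumption 2.2 holds for large $K$.

For a Bayesian example with $h=1$, let $\xi_j=P_j-\vartheta$, where $P_j$ is Pareto on $[1,\infty)$ with tail index $\vartheta/(\vartheta-1)>2$. Then $\mathbb E[P_j\mid P_j>y]=\vartheta y$ for $y\ge1$. The variance normalization does not affect the ratio in question. Take
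$$D=\mathbf 1\{S+\vartheta(P_1-1)>0\},\qquad C=0,\qquad\mathcal I=\sigma(X_{\le0},D).$$
This rule has the form above, with $d=\vartheta(\vartheta-1)$. If $S>0$, then $D=1$ and $\mathbb E[V\mid\mathcal I]=S>0$. If $S\le0$, the conditional mean of $V$ on $\{D=1\}$ is $S+\vartheta(1-S/\vartheta)-\vartheta=0$. Its conditional mean on $\{D=0\}$ is then at most zero. So the rule is Bayesian. ∎

### A.7 A proof of Proposition 6.1

Let $S=X_0$, $\varepsilon_t=X_t-X_0$, and $q_t(U)=\mathbb P(D_t=1\mid U)$. Consider the plan that ranks units of a given type by $S$, breaks ties once at random, and has the top fraction $q_t(U)$ adopt by period $t$.

These events are nested, so the plan is a mixture of feasible stopping times. It has the same distribution of adoption dates as the optimal plan, and hence the same expected cost. Because $\mathbb E[X_t\mid X_{\le0}]=S$, optimality gives
$$\sum_tw_t\mathbb E[D_tX_t\mid U]\ge\sum_tw_tL_S(q_t(U)).$$
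As in Lemma 2.1, any mean-zero functions $W_t$ of $X$ therefore satisfy
$$\sum_tw_t\mathbb E[\kappa(U)D_t(W_t-X_t)]\le\sum_tw_t\mathbb E\big[\kappa(U)(L_{W_t}-L_S)(q_t(U))\big].\tag{A.6}$$
We also have
$$\mathbb E[\kappa(U)D_t\varepsilon_t]=p_t(1-p_t)(\theta_t-ATT_t),\qquad\mathbb E[\kappa(U)D_tS]=p_t(1-p_t)B_t .$$

**Part (i): validity.** The choice $W_t=S$ gives the lower bound. For the upper bound, normalize the increment variance to one and take
$$W_t=\frac{2K\varepsilon_t+(K-T)S}{K+T}.$$
Its variance is at most $K\{4KT+(K-T)^2\}/(K+T)^2=K$, so $L_{W_t}\le L_S$. Moreover,
$$W_t-X_t=\frac{(K-T)\varepsilon_t-2TS}{K+T}.$$
Substituting into (A.6) gives the bound.

**Part (i): sharpness.** Allow adoption only at date $T$ or never, and let all information arrive before the first decision. This is Bayesian selection with $V=X_T$. The constant is then sharp by Corollary 3.1(i) and Proposition 3.2(i).

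**Part (ii).** Take $W_t=\varepsilon_t$ in (A.6). This gives
$$\sum_tw_tp_t(1-p_t)B_t\ge\sum_tw_t\mathbb E\big[\kappa(U)(L_S-L_{\varepsilon_t})(q_t(U))\big].$$
If the left side is zero, (A.3) forces $q_t(U)\in\{0,1\}$ almost surely for every $t$. The adoption date is then a function of $U$. It is independent of $X$, so PT holds for every cohort. ∎
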